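# A group of order 18 distinguishes the upper McCool groups from the pure braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that the upper McCool group $Cb_n^+$ is not isomorphic to the pure braid group $P_n$ for any $n\ge 4$. The generalized dihedral group of order 18 is a quotient of $Cb_n^+$, but it is not a quotient of any pure braid group.

## 1. Introduction

Let $F_n$ be the free group on $x_1,\dots,x_n$. Let $\varepsilon_{ij}$ be the automorphism that sends $x_i$ to $x_j^{-1}x_ix_j$ and fixes the other generators. The *upper McCool group* is

$$Cb_n^+=\langle \varepsilon_{ij} : 1\le j<i\le n\rangle\le \operatorname{Aut}(F_n),$$

also written $P\Sigma_n^+$. It has the same Betti numbers and lower central series ranks as the pure braid group $P_n$, and the two groups are isomorphic for $n\le 3$. Cohen, Pakianathan, Vershinin and Wu [5] asked whether they are isomorphic for all $n$.

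### Previous results

Bardakov and Mikhailov [1, Theorem 1] stated that $Cb_4^+\not\cong P_4$. Their argument compares one-variable Alexander polynomials. Suciu and Wang [9, §1.1] pointed out that this is insufficient: the polynomial depends on a chosen homomorphism to $\mathbb Z$, so it is not an invariant of the group.

Suciu and Wang [9] then proved that $Cb_n^+\not\cong P_n$ for all $n\ge4$, in two ways.

* **Chen ranks.** They compute the Chen ranks of $Cb_n^+$ using its cohomology ring [5], its 1-formality [2], and a Gröbner basis for its infinitesimal Alexander invariant. They compare these with the Chen ranks of $P_n$ [6].
* **Resonance.** They determine the first resonance variety of $Cb_n^+$ and compare it with that of $P_n$ [7]. Even for $n=4$, this route needs the cup products of both groups and a description of the resonance variety of $P_4$.

These are the simplest complete proofs I know of.

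### What is new

Let $D$ be the group of the 18 transformations $v\mapsto \pm v+w$ of the plane $\mathbb F_3^2$.

**Theorem.** *The group $D$ is a quotient of $Cb_n^+$ for every $n\ge4$, and it is not a quotient of any pure braid group. Hence no pure braid group maps onto $Cb_n^+$ when $n\ge4$. In particular, $Cb_4^+\not\cong P_4$, and more generally $Cb_n^+\not\cong P_n$ for all $n\ge4$.*

The non-isomorphism is the known result described above. The new contributions are the elementary proof and the explicit finite witness $D$, whose order is the least possible (Remark 1).

The proof uses no cohomology, Lie algebras, Fox calculus or machine computation. It does not use a presentation of $Cb_n^+$ or of $P_n$. Its only outside input is the classical fact that Artin's elements $A_{ij}$ generate $P_n$. The standard identities among the $A_{ij}$ that we need are verified in the appendix.

Proposition 2 below has precedents. Cohen, Falk and Randell [4] classified the epimorphisms from $P_n$ to nonabelian free groups, starting from the resonance variety. Step 3 of our proof is a streamlined relative of their analysis of commuting pairs. Chen [3] treated torsion-free hyperbolic targets. Neither result covers $D$. The use of small metabelian quotients as invariants is classical; see [8].

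## 2. The group $D$

A group is *commutative transitive* if the centralizer of every nontrivial element is abelian. A nonabelian commutative transitive group has trivial centre.

Call the maps $v\mapsto v+w$ *translations* and the maps $v\mapsto -v+w$ *reflections*. Every reflection has order 2 and conjugates each translation to its inverse. We need three facts.

**(D1)** *$D$ is generated by elements $a,b,c$ with $ab=ba$.*

Take two independent translations and a reflection.

**(D2)** *$D$ is nonabelian and commutative transitive, and so has trivial centre.*

A nontrivial translation has order 3, so it commutes with no reflection. Two distinct reflections do not commute, since otherwise they would commute with their product, which is a nontrivial translation. Thus the centralizer of a nontrivial element is either the group of translations or a group of order 2.

**(D3)** *$D$ is not generated by two elements.*

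One of two generators would have to be a reflection $c$. After multiplying the other by $c$ if necessary, we may assume that it is a translation $t$. But $\langle c,t\rangle$ has order at most 6.

## 3. Quotients of $Cb_n^+$

**Proposition 1.** *Let $Q$ be a group with trivial centre, generated by elements $a,b,c$ with $ab=ba$. Then $Q$ is a quotient of $Cb_n^+$ for every $n\ge4$.*

*Proof.* The group $\operatorname{Aut}(F_n)$ acts on $\operatorname{Hom}(F_n,Q)=Q^n$ by $\alpha\cdot\rho=\rho\circ\alpha^{-1}$. In this action, $\varepsilon_{ij}$ replaces the entry $g_i$ of $(g_1,\dots,g_n)$ by $g_jg_ig_j^{-1}$. The action commutes with simultaneous conjugation by elements of $Q$, so it descends to conjugacy classes of tuples.

For $g\in Q$, let $[g]$ be the conjugacy class of the tuple

$$(a,b,c,g,1,\dots,1).$$

Distinct elements $g$ give distinct classes, because only the identity commutes with all of $a,b,c$. The generators of $Cb_n^+$ act on these classes as follows.

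* The generator $\varepsilon_{21}$, and every $\varepsilon_{ij}$ with $i\ge5$, fixes $[g]$.
* The generator $\varepsilon_{31}$ gives the tuple $(a,b,aca^{-1},g,1,\dots,1)$. Since $ab=ba$, this is conjugate to $(a,b,c,a^{-1}ga,1,\dots,1)$. Thus $\varepsilon_{31}[g]=[a^{-1}ga]$, and likewise $\varepsilon_{32}[g]=[b^{-1}gb]$.
* The generators $\varepsilon_{41},\varepsilon_{42},\varepsilon_{43}$ send $[g]$ to $[aga^{-1}]$, $[bgb^{-1}]$, $[cgc^{-1}]$ respectively.

So $Cb_n^+$ permutes the classes $[g]$. Identifying $[g]$ with $g$, we see that the resulting permutation group is exactly $\operatorname{Inn}(Q)\cong Q$. ∎

## 4. Quotients of $P_n$

Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of the braid group $B_n$. The normal subgroup $P_n$ is generated by Artin's elements

$$A_{ij}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i^2\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1},\qquad 1\le i<j\le n.$$

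They have the following standard properties.

**(S)** Given $i_1<\dots<i_k$, conjugation by a suitable braid sends $A_{i_ri_s}$ to $A_{rs}$ for all $r<s$ simultaneously.

**(R1)** For $i<j<k$, the product $A_{ij}A_{ik}A_{jk}$ commutes with each of its three factors.

**(R2)** For $i<j<k<l$,

$$[A_{ij},A_{kl}]=[A_{il},A_{jk}]=[A_{ik},\,A_{kl}^{-1}A_{jl}A_{kl}]=1.$$

**Proposition 2.** *Every nonabelian commutative transitive quotient $Q$ of $P_n$ is generated by two elements.*

*Proof.* Write $a_{ij}$ for the image of $A_{ij}$ in $Q$.

*Step 1: choosing the two elements.* Suppose that $a_{ij}$ commutes with $a_{jk}$ whenever $i<j<k$. Then, by (R1), each subgroup

$$\langle a_{ij},a_{ik},a_{jk}\rangle=\langle a_{ij},\,a_{jk},\,a_{ij}a_{ik}a_{jk}\rangle$$

is abelian. So any two generators that share an index commute. By (R2), all the other pairs then commute too. This is impossible, since $Q$ is nonabelian.

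Hence some $a_{ij}$ and $a_{jk}$ do not commute. After precomposing the quotient map with an automorphism given by (S), we may assume that

$$x=a_{12}\quad\text{and}\quad y=a_{23}$$

do not commute. Commutative transitivity then gives:

$$\text{an element that commutes with both $x$ and $y$ is trivial.}\tag{$*$}$$

We show that every $a_{ij}$ lies in $\langle x,y\rangle$.

*Step 2: the generators $a_{13}$ and $a_{lm}$ with $4\le l<m$.* By (R1) and $(*)$, we have $xa_{13}y=1$. By (R2) and $(*)$, we have $a_{lm}=1$.

*Step 3: the remaining generators.* Fix $m\ge4$, and put $p=a_{1m}$, $q=a_{2m}$, $r=a_{3m}$. By (R1) and (R2),

* $x$ commutes with $pq$ and with $r$;
* $y$ commutes with $p$ and with $qr$.

Thus $pqr=1$ by $(*)$.

Suppose $p\ne1$. By (R1), the element $xpq=xr^{-1}$ commutes with $p$ and with $x$. The centralizer of $p$ is abelian and contains $y$, so $xr^{-1}$ also commutes with $y$. Hence $r=x$ by $(*)$.

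Suppose $r\ne1$. By (R1), the element $yqr=yp^{-1}$ commutes with $r$ and with $y$. The centralizer of $r$ is abelian and contains $x$, so $yp^{-1}$ also commutes with $x$. Hence $p=y$ by $(*)$.

Since $x,y\ne1$, these two implications show that $(p,r)$ is either $(1,1)$ or $(y,x)$. In both cases $p$, $r$ and $q=p^{-1}r^{-1}$ lie in $\langle x,y\rangle$. ∎

**Proof of the Theorem.** By (D1), (D2) and Proposition 1, the group $D$ is a quotient of $Cb_n^+$ for every $n\ge4$. By (D2), (D3) and Proposition 2, it is not a quotient of any pure braid group. ∎

## 5. Remarks

These remarks are not used in the proof.

**Remark 1: the order 18 is optimal.** For $n\ge4$, both $P_n$ and $Cb_n^+$ have abelianization $\mathbb Z^{\binom n2}$, and both map onto $P_3\cong Cb_3^+\cong F_2\times\mathbb Z$ (see [5]). It follows that every group $G$ of order less than 18 is a quotient of both:

* If $G$ is abelian, it needs at most four generators.
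* If $G$ is nonabelian of order 6, 8, 10, 12 or 14, it is generated by two elements.
* If $G$ is nonabelian of order 16 and is not generated by two elements, its Frattini subgroup $\Phi$ is central of order 2. The commutator induces an alternating form on $G/\Phi\cong\mathbb F_2^3$, which has a nonzero radical. So $G$ is generated by two elements together with a central element.

**Remark 2: relation to resonance.** Proposition 1 also gives an epimorphism $Cb_n^+\to\mathbb Z^2*\mathbb Z$. The pullback of $H^1(\mathbb Z^2*\mathbb Z;\mathbb C)$ is the three-dimensional resonance component $L_{43}$ found by Suciu and Wang [9]. Proposition 1 is thus a group-theoretic counterpart of that component.

## Appendix: verification of (S), (R1) and (R2)

These identities are well known; see, for example, [4, §§2–3]. We derive them from the braid relations for completeness.

**Shift rule.** *If $s\notin\{i,j\}$, then $\sigma_s^{-1}A_{ij}\sigma_s$ is obtained from $A_{ij}$ by changing the index $s+1$, if it occurs, to $s$.*

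To see this, put $w=\sigma_{j-1}\cdots\sigma_{i+1}$, so that $A_{ij}=w\sigma_i^2w^{-1}$.

* If $s+1=j$, the rule follows from the definition of $A_{ij}$.
* If $s+1=i$, then $\sigma_s$ commutes with $w$, and $\sigma_s^{-1}\sigma_{s+1}^2\sigma_s=\sigma_{s+1}\sigma_s^2\sigma_{s+1}^{-1}$.
* If $i<s<j-1$, then $\sigma_sw=w\sigma_{s+1}$, and $\sigma_{s+1}$ commutes with $\sigma_i$.
* If $s<i-1$ or $s>j$, then $\sigma_s$ commutes with every letter of $A_{ij}$.

Repeated shifts lower $i_1$ to $1$, then $i_2$ to $2$, and so on. This proves (S). It therefore suffices to check (R1) for the indices $1,2,3$ and (R2) for the indices $1,2,3,4$.

For (R1), the element

$$A_{12}A_{13}A_{23}=\sigma_1^2\sigma_2\sigma_1^2\sigma_2=(\sigma_1\sigma_2\sigma_1)^2$$

commutes with $\sigma_1$ and $\sigma_2$, because conjugation by $\sigma_1\sigma_2\sigma_1$ interchanges them.

For (R2), the elements $A_{12}=\sigma_1^2$ and $A_{34}=\sigma_3^2$ commute. By the shift rule, $A_{14}$ commutes with $\sigma_2$, and hence with $A_{23}=\sigma_2^2$. Finally, $A_{13}=\sigma_2\sigma_1^2\sigma_2^{-1}$ commutes with

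$$A_{34}^{-1}A_{24}A_{34}=\sigma_3^{-1}\sigma_2^2\sigma_3=\sigma_2\sigma_3^2\sigma_2^{-1}.\qquad∎$$
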